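\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\GG{{\mathcal G}}
\def\RR{{\mathcal R}}
\def\Sev{{\mathcal S}}
\def\eps{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\large\bf Success probability of a neutral invader in a random fitness landscape:\\
uniform asymptotics on the line and a golden ratio law on the circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract:}\\[1ex]
A single mutant invades a population of size $N$ in which each type has, independently at each site, fitness $1\pm\delta$. For the line model we find the asymptotics of the fixation probability uniformly over the whole range $0<\delta<1$. In particular we prove both parts of a conjecture of Farhang-Sardroodi, Komarova, Michelen and Pemantle. We then take up their problem of extending the analysis to the circle. Relative to the classical value $1/N$, randomness multiplies the fixation probability by a factor of order $1+\delta\sqrt N$ on the line. On the circle we show that the factor has order $(1+\delta\sqrt N)^{\varphi}$, where $\varphi$ is the golden ratio.

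\section{Introduction}

A mutation that is neutral on average need not behave neutrally when the habitat varies from place to place. Computations for a Moran process on a circle \cite{FDNKK} indicated that a rare mutant gains from spatial randomness, and gains more in larger populations. Farhang-Sardroodi, Komarova, Michelen and Pemantle \cite{FKMP} proved this for a mutant placed at the end of a line. They compare the fitness landscape with a Brownian path, which requires the size $\delta$ of the fitness variation to vanish at least as fast as a power of $1/\log N$. They conjectured that no rate is needed, and asked what happens on the circle.

Two other lines of work are relevant. First, the fixation probability on the line is the mean reciprocal of an exponential functional of a random walk. For a \emph{fixed} centered step law of finite variance, such means are known to be asymptotic to a constant times $N^{-1/2}$, the constant being expressed through a conditioned walk; see \cite{Koz,AGKV,Xu}. Those results do not cover a step law that changes with $N$, as it does in the conjecture.

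Second, on the circle the mutant colony has two boundaries, each a random walk in a random environment. Ferreira \cite{Fer} used such boundaries to study survival in a related voter model on $\Z$. The exponent $(3-\sqrt5)/2$ that appears below is known from the renormalization analysis of random Ising chains and of Sinai's walk \cite{Fis,LMF}. It was established rigorously for persistence problems in Sinai's model by Cheliotis \cite{Che} and Devulder \cite{Dev}. We know of no earlier determination of the order of the fixation probability on the circle.

In this paper we replace the Brownian coupling by an exact identity, remove every restriction on $\delta$ for the line, and determine the fixation probability on the circle up to absolute constants.

\section{Model formulation and results}

Each site $k\in\{1,\dots,N\}$ has a mutant fitness $\mu_k$ and a normal fitness $\nu_k$. These are independent, uniform on $\{1-\delta,1+\delta\}$ and constant in time, where $0<\delta<1$. Put $\beta_k=\mu_k/(\mu_k+\nu_k)$. Each mutant neighbor of $k$ makes $k$ mutant at rate $\beta_k$, and each normal neighbor makes $k$ normal at rate $1-\beta_k$. Initially site $1$ is the only mutant. The probability that all sites become mutant, averaged over the fitnesses, is denoted by $P_N(\delta)$ on the line and by $P_N^\circ(\delta)$ on the circle, where $1$ and $N$ are also neighbors.

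Unless stated otherwise, the positive constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ are absolute. With $Z$ standard normal, define
\[
f(v)=\frac v2\coth\frac v2,\qquad g(x)=\E f(\sqrt2\,xZ).
\]
The function $f$ is Lipschitz and $\max(1,|v|/2)\le f(v)\le1+|v|/2$. Hence $g$ is Lipschitz, $g(x)\asymp1+x$, and $g(x)\sim x/\sqrt\pi$ as $x\to\infty$. By \cite[Proposition 5.9]{MY}, $g(x)=\E(\int_0^1e^{\sqrt2xB_s}ds)^{-1}$ for a standard Brownian motion $B$, so $g$ is the function studied in \cite{FKMP}.

The main results of \cite{FKMP} say that $NP_N(\delta)\to g(x)$ if $\delta\sqrt N\to x$, and that $P_N(\delta)\sim\delta/\sqrt{\pi N}$ if $N^{-1/2}\ll\delta\ll(\log N)^{-\eps}$. Our first theorem contains both.

\begin{theorem}[all $N$ and all $\delta$]\label{th:line}
For all $N\ge3$ and $0<\delta<1$ we have $NP_N(\delta)>1$ and
\begin{equation}\label{eq:main}
e^{-C\delta^2}\le\frac{NP_N(\delta)}{g(\delta\sqrt N)}\le e^{C\delta^2}.
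\end{equation}
In particular $P_N(\delta)\sim\delta/\sqrt{\pi N}$ whenever $\delta\to0$ and $\delta\sqrt N\to\infty$, and $P_N(\delta)\asymp\delta/\sqrt N$ whenever $\delta\sqrt N\ge1$.
\end{theorem}

The last sentence proves Conjecture 3 of \cite{FKMP}. When $\delta$ does not tend to zero, the formula remains asymptotically exact if $\delta$ is replaced by an effective strength $\kappa(\delta)$.

\begin{theorem}[uniform asymptotics]\label{th:unif}
There is a continuous $\kappa:(0,1)\to(0,\infty)$, given by \eqref{eq:kappa}, such that
\begin{equation}\label{eq:unif}
\lim_{N\to\infty}\ \sup_{0<\delta<1}\left|\frac{NP_N(\delta)}{g(\kappa(\delta)\sqrt N)}-1\right|=0.
\end{equation}
It satisfies
\begin{align}
\kappa(\delta)&=\delta-\frac{\delta^3}6+O(\delta^5),\label{eq:k0}\\
\lim_{\delta\uparrow1}\kappa(\delta)&=\frac{\log2}6+\frac{5\log(2+\sqrt3)}{3\sqrt3}-\frac13=1.049\ldots\label{eq:k1}
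\end{align}
\end{theorem}

By \eqref{eq:k0}, the order $\delta^2$ of the error in \eqref{eq:main} is optimal. Also, $P_N(\delta)\sim\delta/\sqrt{\pi N}$ fails for every small fixed $\delta$, as was expected in \cite{FKMP}. Since $\kappa(\delta)-\delta$ changes sign, it does hold for at least one fixed $\delta$.

\begin{theorem}[the circle]\label{th:circle}
Let $\varphi=(1+\sqrt5)/2$. For all $N\ge3$ and $0<\delta<1$,
\begin{equation}\label{eq:circle}
NP_N^\circ(\delta)\asymp(1+\delta\sqrt N)^{\varphi}.
\end{equation}
Moreover $P_N^\circ(\delta)\ge P_N(\delta)/(1+\delta)$.
\end{theorem}

This answers Problem 2 of \cite{FKMP} up to constant factors. For fixed $\delta$ the fixation probability decays like $N^{-(3-\sqrt5)/4}=N^{-0.19\ldots}$ on the circle, against $N^{-1/2}$ on the line. In biological terms, a colony with two fronts can gain favorable ground on one side, and this keeps it alive while it crosses hostile ground on the other. Simulations in \cite{FKMP} with $\delta=2/\sqrt N$ suggested a slightly smaller limit on the circle than on the line. For the update rule above, the last inequality in Theorem~\ref{th:circle} rules this out.

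The rest of the paper is arranged as follows. Section~\ref{sec:cyclic} gives the exact identity. Theorems~\ref{th:line}, \ref{th:unif} and~\ref{th:circle} are proved in Sections~\ref{sec:line}, \ref{sec:unif} and~\ref{sec:circle}, and Section~\ref{sec:further} lists what remains open. The proofs of some supporting lemmas are in the appendices.

\section{A cyclic identity}\label{sec:cyclic}

Let $a=\log\frac{1+\delta}{1-\delta}$ and $\xi_k=\log(\nu_k/\mu_k)$. Define $V_0=0$ and $V_k-V_{k-1}=\xi_k$. Then $W=V/a$ is a random walk with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. Put $M_n=\max_{0\le k\le n}W_k$ and
\[
\rho_k=e^{V_{k-1}}+e^{V_k},\qquad A_n=\sum_{k=1}^n\rho_k,\qquad h_n=\frac{\rho_1}{A_n}.
\]
On the line the mutants occupy an interval $\{1,\dots,k\}$. It grows at rate $\beta_{k+1}=e^{V_k}/\rho_{k+1}$ and shrinks at rate $1-\beta_k=e^{V_k}/\rho_k$. This is the walk on a path with resistances $\rho_k$, so $P_N=\E h_N$.

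Theorem 4 of \cite{FKMP} treats landscapes with $V_N=0$ by averaging over cyclic shifts. Taking a logarithm makes the same averaging work for every value of $V_N$. The result is a discrete counterpart of \cite[Proposition 5.9]{MY}.

\begin{prop}\label{pr:cyclic}
Let $N\ge2$, $v=V_N$ and $\ell=\log(1+(e^v-1)h_N)$. Let $\ell_0,\dots,\ell_{N-1}$ be the values of $\ell$ for the $N$ cyclic shifts of $(\xi_1,\dots,\xi_N)$. They all have the sign of $v$, and
\[
\sum_k\ell_k=v,\qquad|\ell_k|\le\ell^*:=\log\frac2{1-\delta}.
\]
In particular $\E[\ell\mid v]=v/N$. Furthermore, $\E[h_N\mid v=0]=1/N$, and $(\ell,v)$ has the same law as $(-\ell,-v)$.
\end{prop}

\begin{proof}
Extend $\xi$ with period $N$, so that $\rho_{k+N}=e^v\rho_k$, and put $B_k=\rho_{k+1}+\dots+\rho_{k+N}$. After $k$ shifts, $h_N$ becomes $\rho_{k+1}/B_k$. If $v=0$, these $N$ numbers sum to one. In general $B_{k+1}-B_k=(e^v-1)\rho_{k+1}$, so $\ell_k=\log(B_{k+1}/B_k)$, and the sum telescopes to $v$. Shifts preserve the law of $\xi$ given $v$, which gives both conditional means.

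Consecutive $\rho$'s have ratio in $[e^{-a},e^a]$. Hence $B_{k+1}/B_k$ and its reciprocal are at most $1+e^a=2/(1-\delta)$.

Finally, the substitution $\xi_k\mapsto-\xi_{2-k}$ preserves the law of $\xi$ and sends $\rho_k$ to $e^{-V_1}\rho_{2-k}$. It therefore sends $v$ to $-v$ and $B_1/B_0$ to $B_{-N}/B_{1-N}=B_0/B_1$.
\end{proof}

For $v>0$ and $0\le x\le v$, set
\[
\psi_v(x)=\frac12\left(\frac{e^x-1}{e^v-1}+\frac{1-e^{-x}}{1-e^{-v}}\right)=\frac12+\frac{\sinh(x-v/2)}{2\sinh(v/2)}.
\]
When $v\neq0$ we have $h_N=(e^\ell-1)/(e^v-1)$, so Proposition~\ref{pr:cyclic} gives
\begin{equation}\label{eq:exact}
NP_N=\P(v=0)+\E\Big[\sum_{k=0}^{N-1}\psi_{|v|}(|\ell_k|);\ v\ne0\Big].
\end{equation}

\section{Proof of Theorem \ref{th:line}}\label{sec:line}

Linearizing \eqref{eq:exact} will produce $g$. The next two lemmas control the errors, and are proved in Appendix~\ref{app:line}.

\begin{lemma}\label{lem:mom}
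Let $\delta\le1/2$ and $y_n=2/A_n$. Then $y_n$ decreases in $n$, $y_n\asymp h_n$, and
\begin{align}
\E y_n-\E y_{n+1}&=\E\frac{y_n^2}{1+y_n}-\delta^2\,\E\big[y_n(1+O(\delta^2+y_n))\big],\label{eq:ma}\\
\E y_n^2-\E y_{n+1}^2&\ge c\,\E y_n^3-C\delta^2\,\E y_n^2,\label{eq:mb}\\
\E h_{n+1}^p&=\E\big[y_n^p(1+O(\delta^2+y_n))\big]\qquad(p=1,2).\label{eq:mc}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:gauss}
For $\delta\le1/2$ we have $|\E f(V_N)-g(\delta\sqrt N)|\le C\delta^2(1+\delta\sqrt N)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:line}]
\emph{Strict advantage.} The function $\psi_v$ is strictly concave on $[0,v/2]$, vanishes at $0$, and satisfies $\psi_v(x)+\psi_v(v-x)=1$. Let $x_1,\dots,x_N>0$ have sum $v$, where $N\ge3$. If all $x_k\le v/2$, then $\psi_v(x_k)\ge x_k/v$, strictly for some $k$. If instead $x_1>v/2$, say, then $\sum_{k>1}\psi_v(x_k)>\psi_v(v-x_1)$. In both cases $\sum_k\psi_v(x_k)>1$, and \eqref{eq:exact} gives $NP_N>1$.

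\emph{Order of magnitude.} For $x\le\ell^*$ we have $\psi_v(x)\ge(1-e^{-x})/2\ge x/(4\ell^*)$. Hence
\[
NP_N\ge\frac{\E|v|}{4\ell^*}\ge\frac{ca\sqrt N}{a+\log2}\ge c\,\delta\sqrt N.
\]
If $\delta\ge1/2$, then $P_N\le C/\sqrt N$. Indeed $h_N\le\min(1,2e^{a-aM_N})$, and by reflection $\P(M_N=j)=\P(W_N\in\{j,j+1\})\le C/\sqrt N$.

If $\delta\le1/2$, then $\ell^*\le\log4$. From $2\psi_v(x)=\sinh x\coth(v/2)+1-\cosh x$ we get $\psi_v(x)=xf(v)/v+O(x^2)$ for $x\le\min(v,\log4)$. Thus
\begin{equation}\label{eq:lin}
NP_N=\E f(v)+O(N\,\E\ell^2).
\end{equation}
Here $N\,\E\ell^2\le\ell^*\,\E|v|\le C\delta\sqrt N$. We have now shown, for all $\delta$ and $N\ge2$, that
\begin{equation}\label{eq:order}
NP_N\asymp1+\delta\sqrt N.
\end{equation}
This proves \eqref{eq:main} for $\delta\ge1/2$.

\emph{The error term.} Let $\delta\le1/2$. By \eqref{eq:lin}, \eqref{eq:order} and Lemma~\ref{lem:gauss}, it remains to show that $N\,\E\ell^2\le C\delta^2(1+\delta\sqrt N)$. On $\{v<0\}$ we have $|\ell|\le C(1-e^\ell)=C(1-e^v)h_N$. By symmetry, therefore,
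\[
\E\ell^2\le C\,\E[h_N^2\min(1,v^2)].
\]
If $N\le\delta^{-2}$, use $h_N\le N^{-1}\exp(2\max_{k\le N}|V_k|)$. The Cauchy--Schwarz and Doob inequalities give $\E[h_N^2v^2]\le C\delta^2/N$, as required. If $N>\delta^{-2}$, sum \eqref{eq:ma} over $\lfloor N/2\rfloor\le n\le N$. Monotonicity of $y_n$ and \eqref{eq:order} give
\[
\E h_N^2\le C\,\E y_N^2\le C(\delta^2+N^{-1})\,\E y_{\lfloor N/2\rfloor}\le C\delta^3/\sqrt N.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:unif}}\label{sec:unif}

\subsection{Uniform convergence}

Take an infinite IID landscape and an independent variable $U$, uniform on $(0,1)$. Set $h_0=P_0=1$ and $\zeta=\min\{n:h_n<U\}$. Since $h_n\downarrow0$, this is a finite stopping time for the filtration generated by $U$ and $W$, and $\P(\zeta>n)=P_n$. Define
\begin{equation}\label{eq:kappa}
\kappa(\delta)=2\,\E W_\zeta.
\end{equation}
We relate $\kappa$ to the tail of $\zeta$ by the martingale and Tauberian method of Novikov \cite{Nov}.

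\begin{lemma}\label{lem:taub}
For each $\delta_0>0$, $\sqrt{\pi N}P_N(\delta)\to\kappa(\delta)$ uniformly on $[\delta_0,1)$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\delta_0$. When $W$ first reaches $j\ge1$ we have $h_n\le2e^{-a(j-1)}$, so $\P(M_\zeta>j)\le2e^{-a(j-1)}$.

The process $(W_n+j)^+-\frac14\#\{k<n:W_k=-j\}$ is a martingale. The mean number of visits to $-j$ up to time $\zeta$ is therefore at most $1+4(j+\E M_\zeta)\le Cj$. Since $\P(\zeta=n\mid\xi)=h_{n-1}\rho_n/A_n$ and $A_n\ge1$,
\[
\P(W_\zeta=-j)\le2e^{-a(j-1)}\sum_n\P(\zeta\ge n,\ W_n=-j)\le Cje^{-a(j-1)}.
\]
Thus $M_\zeta$ and $|W_\zeta|$ have exponential tails, uniformly in $\delta\ge\delta_0$.

For small $\lambda>0$ put $s=\cosh^{-2}(\lambda/2)$. Up to time $\zeta$, the martingale $s^ne^{\lambda W_n}$ is dominated by $e^{\lambda M_\zeta}$. Optional stopping gives
\[
1-\E s^\zeta=\E[(e^{\lambda W_\zeta}-1)s^\zeta]=\lambda\,\E W_\zeta-\lambda\,\E[W_\zeta(1-s^\zeta)]+O(\lambda^2).
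\]
In particular $\E(1-s^\zeta)=O(\lambda)$, so the second term on the right is $O(\lambda^{3/2})$ by Cauchy--Schwarz. As $1-s=\tanh^2(\lambda/2)$, we obtain
\[
\sum_{n\ge0}P_ns^n=\frac{1-\E s^\zeta}{1-s}=\kappa(\delta)(1-s)^{-1/2}+O((1-s)^{-1/4}).
\]
Now let $N\to\infty$ along any sequence, with $\delta=\delta_N\ge\delta_0$ and $\kappa(\delta_N)\to k$. Consider the measure with mass $N^{-1/2}P_n(\delta_N)$ at each point $n/N$. Its Laplace transform at $x>0$ tends to $k/\sqrt x$. By the continuity theorem \cite[XIII.1]{Fel}, its mass on each bounded interval tends to the integral of $k/\sqrt{\pi t}$ over that interval. Apply this to $[1-\eps,1]$ and $[1,1+\eps]$. Since $P_n$ is nonincreasing, $\sqrt{\pi N}P_N(\delta_N)\to k$. As $\kappa$ is bounded on $[\delta_0,1)$, the convergence is uniform.
\end{proof}

Each $P_N$ is continuous in $\delta$, so $\kappa$ is continuous. Letting $N\to\infty$ in \eqref{eq:main} gives $\kappa(\delta)=\delta e^{O(\delta^2)}$. By Lemma~\ref{lem:taub}, the ratio in \eqref{eq:unif} tends to $1$ uniformly on $[\delta_0,1)$. On $(0,\delta_0]$ it equals $1+O(\delta_0^2)$, by \eqref{eq:main} and the Lipschitz property of $g$. Since $\delta_0$ is arbitrary, \eqref{eq:unif} follows.

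\subsection{Small $\delta$}

Fix $\delta\le1/2$ and apply Proposition~\ref{pr:cyclic} with $N=n$. For $v\ne0$ we have $h_n\min(1,e^v)\le C|\ell|/(e^{|v|}-1)$, and hence $\E[h_n\min(1,e^v)]\le C/n$. On $\{v<0\}$ we have $-\ell=z+z^2/2+O(z^3)$, where $z=(1-e^v)h_n\le3/4$. Taking expectations,
\begin{equation}\label{eq:second}
\frac{\E V_n^-}n=P_n+\frac12\E h_n^2+O(\E h_n^3+n^{-1}).
\end{equation}
For a sequence $x_n=O(n^{-1/2})$ write $\langle x_n\rangle=\lim\frac{\sqrt\pi}{2\sqrt N}\sum_{n\le N}x_n$. The limit is taken along a subsequence on which the finitely many limits below exist. Put $m_p=\langle\E y_n^p\rangle$, so that $m_1=O(\delta)$.

The left sides of \eqref{eq:ma} and \eqref{eq:mb} telescope, and so have average zero. This gives $m_2=O(\delta^3)$ and $m_3=O(\delta^5)$. Next, \eqref{eq:mc} gives $m_1=\kappa+O(\delta^3)=\delta+O(\delta^3)$. Returning to \eqref{eq:ma}, we find $m_2=\delta^3+O(\delta^5)$, and by \eqref{eq:mc} the same holds for $\langle\E h_n^2\rangle$. Finally $\E V_n^-/n\sim a/(2\sqrt{\pi n})$, so averaging \eqref{eq:second} yields
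\[
\frac a2=\kappa+\frac{\delta^3}2+O(\delta^5).
\]
Since $a/2=\delta+\delta^3/3+O(\delta^5)$, this proves \eqref{eq:k0}.

\subsection{The limit $\delta\uparrow1$}

By Lemma~\ref{lem:taub} we may let $\delta\uparrow1$ before $N\to\infty$. In this limit only the terms with $W_k=M_N$ matter in $h_N$. In particular $h_N\to0$ unless $M_N=W_1^+$. Suppose that $M_N=W_1^+>W_N$, and let $G$ be the number of $k\in[1,N]$ with $W_k=M_N$. Then $h_N$ tends to
\[
\frac1{2G},\qquad\frac2{2G+1},\qquad\frac1{2G+1}\qquad\text{for }W_1=1,\ 0,\ -1\text{ respectively}.
\]
Let $p_N=\P(M_N=0)\sim2/\sqrt{\pi N}$. From any level, the walk returns to that level before exceeding it with probability $3/4$. It stays strictly below that level for $N$ steps with probability $p_{N-1}/4$. Hence, for $z\ge1$,
\[
\liminf_N\ p_N^{-1}\,\P(M_N=W_1^+>W_N,\ G=z\mid W_1)\ge\tfrac14\left(\tfrac34\right)^{z-1}.
\]
For $z=0$ and $W_1=-1$ the corresponding limit is $1$. Summed over $z$, these lower bounds equal $\lim p_N^{-1}\P(M_N=W_1^+\mid W_1)$, which is $1,1,2$ in the three cases. They are therefore limits, and they account for all the mass. Thus
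\[
\lim_{\delta\uparrow1}\kappa(\delta)=\frac12+\sum_{z\ge1}\frac14\Big(\frac34\Big)^{z-1}\Big(\frac1{4z}+\frac5{2(2z+1)}\Big).
\]
Summing the series gives \eqref{eq:k1} and completes the proof of Theorem~\ref{th:unif}. \qed

\section{Proof of Theorem \ref{th:circle}}\label{sec:circle}

Throughout this section $\theta=2-\varphi=(3-\sqrt5)/2$. Thus $\theta^2-3\theta+1=0$ and $\theta<1/2$.

\subsection{An electrical network}

Extend the landscape to $\Z$ with period $N$. A pair of integers $(l,r)$ with $0\le r-l\le N$ represents the mutant arc $\{l+1,\dots,r\}$. Call $r-l$ its \emph{level}, and put $V(l,r)=V_r-V_l$. Give the edge $e$ between nearest neighbors $x,y$ of this strip the resistance
\[
\rho(e)=e^{V(x)}+e^{V(y)}.
\]
Until level $0$ or $N$ is reached, the arc jumps from $x$ to $y$ at rate $e^{V(x)}/\rho(e)$. The fixation probability $q(l,r)$ in the given landscape is therefore the voltage that equals $0$ on level $0$ and $1$ on level $N$.

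The process can be realized as follows. At rate one, for each ordered pair of neighbors $(j,k)$, replace the mutant indicator at $k$ by the maximum of the two indicators with probability $\beta_k$, and by their minimum otherwise. This shows that $q$ increases with the initial arc and with each $\beta_k$. The same argument shows that $h_N$ increases with each $\beta_k$.

Orient every edge toward the higher level, and let $|e|$ be the level of its lower end. By monotonicity, the current $\nabla q(e)/\rho(e)$ is nonnegative. The current out of $(k,k)$ is $J_k=\beta_kq(k-1,k)+\beta_{k+1}q(k,k+1)$. Now $\beta_1$ has mean $1/2$, is at most $(1+\delta)/2$, and is positively correlated with $q(0,1)$. Hence
\begin{equation}\label{eq:J}
P_N^\circ\le\E J_0\le(1+\delta)P_N^\circ.
\end{equation}
Modulo translation by $(N,N)$ the network is finite, with effective conductance
\[
\CC=\sum_{k=1}^NJ_k=\sum_{e\bmod(N,N)}\frac{\nabla q(e)^2}{\rho(e)}.
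\]
A \emph{crossing} is an oriented path from level $0$ to level $N$. The $2N$ straight crossings of the finite network are edge-disjoint, and the resistance of each has the law of $A_N$. So
\[
N\,\E J_0=\E\CC\ge2N\,\E A_N^{-1}=2N\,\E[\beta_1h_N]\ge NP_N.
\]
Together with \eqref{eq:J}, this proves the last assertion of Theorem~\ref{th:circle}.

For a finite interval $I\subset\Z$, a crossing \emph{from $I$} is one that starts at $(k,k)$ for some $k\in I$.

\begin{lemma}\label{lem:net}
(i) Suppose that a weight $\lambda\ge0$ on edges sums to at least $1$ along every crossing from $I$. Then $J(I):=\sum_{k\in I}J_k\le\sum_e\lambda(e)^2/\rho(e)$.

(ii) Given the landscape, choose a random crossing from $I$, and let $p(e)$ be the conditional probability that it uses $e$. Then $\E J_0\ge\E\RR^{-1}$, where
\[
\RR=\sum_e(|e|+|I|)\,\rho(e)\,p(e)^2.
\]
\end{lemma}

\begin{proof}
(i) Since the current is nonnegative, it decomposes into crossings. Let $\iota$ be the part carried by crossings from $I$. Then $\sum\rho\iota^2\le\sum\iota\nabla q=J(I)$, and $J(I)\le\sum\lambda\iota$. Apply Cauchy--Schwarz to the last sum.

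(ii) Let $Q(I)$ be the set of edges that lie on crossings from $I$. Since $\sum p\nabla q=1$, Cauchy--Schwarz gives
\[
\RR^{-1}\le\sum_{e\in Q(I)}\frac{\nabla q(e)^2}{(|e|+|I|)\,\rho(e)}.
\]
Each edge $e$ belongs to $Q(I+k)$ for exactly $|e|+|I|$ integers $k$. The right sides for $I+1,\dots,I+N$ therefore sum to $\CC$. They have a common mean, which must be $\E J_0$.
\end{proof}

\subsection{Exploring two random walks}

Current flows easily where $V(l,r)$ is negative. After coarse-graining, $-V(l,r)$ becomes $X_i+Y_j$ for two independent simple random walks $X,Y$ started at $0$. Write $\bar X_i,\bar Y_j$ for their running maxima. The following procedure is a discrete, one-quadrant variant of the Dalang--Walsh algorithm for additive Brownian motion \cite{DW}, whose ruin probabilities were computed in \cite{DM}.

Given an integer \emph{head start} $H\ge0$ and a position $(i,j)$, put
\[
D=H+\bar X_i+\bar Y_j,\qquad u=H+X_i+\bar Y_j,\qquad v=H+\bar X_i+Y_j,\qquad w=u+v.
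\]
Start with $u,v\ge0$. At each step, increase $i$ by one if $u\ge v$, and increase $j$ by one otherwise. Stop at the first time $T$ at which $w=0$.

A step changes the larger of $u,v$ by $\pm1$, with one exception. If that coordinate equals $D$ and its walk steps up, then $D$, $u$ and $v$ all increase by one; we call this a \emph{record}. Thus $0\le u,v\le D$ throughout, and $w\ge D$ just after a record. Also $w_t^2-t$ is a submartingale up to time $T$.

The golden ratio enters through the next lemma, which is proved in Appendix~\ref{app:circle}.

\begin{lemma}\label{lem:mart}
There is a function $F(D,u,v)\asymp(u+v)D^{\theta-1}$, defined for $D\ge1$ and $0\le u,v\le D$, such that $F_t=F(D_t,u_t,v_t)$ is a martingale up to time $T$.
\end{lemma}

\begin{lemma}\label{lem:time}
If the exploration starts with $u=v=1$, then for all $n\ge1$,
\[
n^{-1}\E[T\wedge n]\le C\big(n^{-1/2}+D_0^{\theta-1}n^{-\theta/2}\big).
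\]
\end{lemma}

\begin{proof}
We may assume that $n>4$. Let $S$ be the first time at which $w=0$ or $w\ge\sqrt n$, and let $p=\P(w_S>0)$. Then $\E S\le\E w_S^2\le Cnp$, so $\E[T\wedge n]\le\E S+np\le Cnp$. Since $D\le w$ just after a record, $D_S\le\max(D_0,\sqrt n+2)$. Optional stopping for $F$ now gives
\[
p\sqrt n\,\max(D_0,\sqrt n)^{\theta-1}\le CD_0^{\theta-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:path}
For each integer $\Gamma\ge3$ there is an event $\Sev$ with $\P(\Sev)\ge c\Gamma^{-\theta}$ on which the following hold. There are indices $1\le i^*\le i$ and $j\ge1$ with
\[
i+j<C\Gamma^2,\qquad X_{i^*}+Y_j=\Gamma,\qquad\bar X_i-X_i\le\Gamma.
\]
There is an increasing lattice path $\pi$ from $(0,0)$ to $(i^*,j)$ along which $X_{i'}+Y_{j'}\ge0$, and
\begin{equation}\label{eq:path}
\sum_{(i',j')\in\pi}(1+i'+j')\,e^{-X_{i'}-Y_{j'}}\le C.
\end{equation}
Moreover, the event $\Sev\cap\{(i,j)=(i_0,j_0)\}$ depends only on the first $i_0$ steps of $X$ and the first $j_0$ steps of $Y$.
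\end{lemma}

\begin{proof}
Condition on $X_1=Y_1=1$, and explore from $(1,1)$ with $H=0$. Let $S$ be the first time at which $D=\Gamma$, and let $\mathcal A=\{S<T\}$. On $\mathcal A$ we have $\Gamma\le w_S\le2\Gamma$, so $F_S\asymp\Gamma^\theta$. By optional stopping, the conditional probability of $\mathcal A$ at a time $t<S\wedge T$ is of order $F_t\Gamma^{-\theta}$. In particular $\P(\mathcal A)\asymp\Gamma^{-\theta}$. The submartingale $w_t^2-t$ gives $\E[S\mid\mathcal A]\le4\Gamma^2$.

We claim that $w$ visits each $k\ge1$ at most $4k$ times on average before $T$. The drift of $\min(w,k)$ is $-1/2$ when $w=k$. Elsewhere it is zero, except when $\max(u,v)=D$ and $w<k$, where it is at most $1/2$. Each such exceptional step has $D<k$, and raises $D$ with probability $1/2$. There are thus at most $2k$ exceptional steps on average, and the claim follows.

Let $\Sigma=\sum_{t<S}D_t^{1/2}w_t^{-3}$. Using $D\ge w/2$ and $\theta<1/2$, we get
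\[
\E[\Sigma\mid\mathcal A]\le C\,\E\sum_{t<T}D_t^{\theta-1/2}w_t^{-2}\le C\sum_{k\ge1}k^{\theta-3/2}\le C.
\]
By Markov's inequality, with probability at least $c\Gamma^{-\theta}$ the event $\mathcal A$ occurs with $S\le C\Gamma^2$ and $\Sigma\le C$. Exchanging the roles of $X$ and $Y$ in the construction if necessary, we may also require that the final record is made by $Y$, at the cost of a factor $2$. This defines $\Sev$, and $(i,j)$ is the position at time $S$. Since $D$ is nondecreasing and $w\le2D$, the bound on $\Sigma$ implies
\begin{equation}\label{eq:poly}
D_t\le Cw_t^6\quad\text{and}\quad t+1\le CD_t^3\qquad(t<S).
\end{equation}

Begin $\pi$ with $(0,0),(1,0),(1,1)$. At each record, extend $\pi$ in the coordinate of the walk that made the record, up to the index of the record. The path ends at $(i^*,j)$, where $i^*$ is the first index with $X_{i^*}=\bar X_i$. Then $X_{i^*}+Y_j=\Gamma$ and $\bar X_i-X_i=D_S-u_S\le\Gamma$. The first two vertices and the last vertex contribute $O(1)$ to \eqref{eq:path}.

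Let $(i',j')$ be any other vertex, followed on $\pi$ by $(i'+1,j')$, say. Let $t$ be the time just before the exploration advanced $X$ from $i'$. Let $t'\in[t,S)$ be the time just before the next record of $X$. Then
\[
\chi:=X_{i'}+Y_{j'}=u_t+D_{t'}-D_t\ge w_t/2.
\]
By \eqref{eq:poly}, $D_{t'}\le\chi+D_t\le C\chi^6$, and so $i'+j'\le t'+2\le C\chi^{18}$. This vertex contributes at most $C\chi^{18}e^{-\chi}\le Cw_t^{-3}$. Distinct vertices give distinct times $t$, so the total is at most $C\Sigma$.
\end{proof}

\subsection{Coarse-graining}

Let $K=\lceil1/a\rceil\asymp1/\delta$, and put
\[
b=aK\ge1,\qquad m=K^2-1,\qquad n=\lfloor N/(16K^2)\rfloor.
\]
By \eqref{eq:J}, the estimate \eqref{eq:circle} is equivalent to
\begin{equation}\label{eq:goal}
N\,\E J_0\asymp(1+n)^{1-\theta/2}.
\end{equation}
Suppose $n\ge1$. Let $\widetilde W$ be a two-sided walk with IID steps that agrees with $W$ on $[-N/2,N/2]$. Call $[-2m,2m]$ the \emph{core}, and let $\omega$ be the oscillation of $V$ on it. Since $a^2m\le3$, we have $\E e^\omega\le C$.

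Put $t_0=2m$, and let $t_{j+1}$ be the first $k>t_j$ with $|\widetilde W_k-\widetilde W_{t_j}|=K$. Define $-2m=s_0>s_1>\cdots$ in the same way, moving left. Then
\[
X_i=(\widetilde W_{s_i}-\widetilde W_{s_0})/K,\qquad Y_j=-(\widetilde W_{t_j}-\widetilde W_{t_0})/K
\]
are simple random walks. Define blocks of integers by
\[
L_0=(s_1,2m],\quad R_0=[-2m,t_1),\quad L_i=(s_{i+1},s_i],\quad R_j=[t_j,t_{j+1})\qquad(i,j\ge1),
\]
and let $\sigma_i=|L_i|$ and $\tau_j=|R_j|$.

By symmetry, the exit time from $(-K,K)$ is independent of the side of exit. So $\omega$, $X$, $Y$ and all the block sizes are independent. The exit time has mean $2K^2$ and an exponential tail on the scale $K^2$. By the maximal form of Hoeffding's inequality, it is at most $t$ with probability at most $2e^{-K^2/(2t)}$. Hence each positive or negative moment of $\sigma_i/K^2$ and $\tau_j/K^2$ is bounded uniformly in $K$. Since $\E t_n\le N/4$, Chebyshev's inequality gives
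\[
\P(\GG^c)\le C/n,\qquad\text{where }\GG=\{s_n\ge-N/3,\ t_n\le N/3\}.
\]
Finally, because $a(K-1)<1$, on $\GG$ we have
\begin{equation}\label{eq:block}
|V(l,r)+b(X_i+Y_j)|\le\omega+2\qquad(l\in L_i,\ r\in R_j,\ i,j<n).
\end{equation}

\subsection{The upper bound}

Suppose first that $n=0$. If $K=1$, then $N<16$ and the bound is trivial. Otherwise $aK<2$, so $\E e^{-V(l,r)}\le e^{a^2N/4}\le C$. The Dirichlet principle with test function $(r-l)/N$ then gives $\E\CC\le C$.

Now let $n\ge1$ and $I=[-m,m]$. It suffices to show that $\E J(I)\le Cn^{-\theta/2}$. At most $6K^4$ edges with $|e|\le m$ lie on crossings from $I$, and each has $\rho(e)\ge e^{-\omega}$. Giving them weight $K^{-2}$ in Lemma~\ref{lem:net}(i) yields
\begin{equation}\label{eq:triv}
J(I)\le6e^\omega.
\end{equation}
In particular $\E[J(I);\GG^c]\le C/n$.

Explore from $(0,0)$ with $H=0$. Each time the exploration stops, raise $H$ by one and continue from the same position, now with $u=v=1$. Let $T_H$ be the total number of steps taken when it stops with head start $H$, so that $0=T_0<T_1<\cdots$. With $(i,j)$ the position at time $T_H$, put
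\[
\Lambda_H=\sum_{i'\le i}e^{X_{i'}-\bar X_i}+\sum_{j'\le j}e^{Y_{j'}-\bar Y_j},\qquad\Delta_H=H+1+\bar X_i+\bar Y_j.
\]
We claim that
\begin{equation}\label{eq:cut}
\E[J(I)\one_{\GG}\mid X,Y]\le Ce^{-H}\Lambda_H\qquad\text{on }\{T_H<n\}.
\end{equation}
For $H=0$ this follows from \eqref{eq:triv}. For $H\ge1$ we have $X_i+\bar Y_j=\bar X_i+Y_j=-H$, which forces $i,j\ge1$. On $\GG$, every crossing from $I$ starts in the box $(L_0\cup\dots\cup L_i)\times(R_0\cup\dots\cup R_j)$ and must leave it. Among the edges whose lower end $(l,r)$ lies in the box, give weight $1/\sigma_i$ to those that decrease $l$ with $l\in L_i$. Give weight $1/\tau_j$ to those that increase $r$ with $r\in R_j$. Lemma~\ref{lem:net}(i) applies, and \eqref{eq:block} together with $b\ge1$ gives
\[
J(I)\le e^{\omega+2-H}\Big(\sum_{j'\le j}\frac{\tau_{j'}}{\sigma_i}e^{Y_{j'}-\bar Y_j}+\sum_{i'\le i}\frac{\sigma_{i'}}{\tau_j}e^{X_{i'}-\bar X_i}\Big).
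\]
Averaging over $\omega$ and the block sizes proves \eqref{eq:cut}.

The numbers $((T_{H+1}\wedge n)-T_H)/n$, taken over those $H$ with $T_H<n$, sum to one. Average \eqref{eq:cut} with these weights, and apply Lemma~\ref{lem:time} at time $T_H$. This gives
\begin{equation}\label{eq:avg}
\E[J(I);\GG]\le C\sum_{H\ge0}e^{-H}\,\E\big[\Lambda_H\big(n^{-1/2}+\Delta_H^{\theta-1}n^{-\theta/2}\big);\ T_H<n\big].
\end{equation}
For $k\ge0$, let $\Xi_k$ be the sum of $e^{X_i-k}$ over all times $i$ before $X$ hits $k+1$. The number of visits to $k-d$ in that period is dominated by a geometric variable of mean $2(d+1)$. Hence $\E\Xi_k^4\le C$. The first sum in $\Lambda_H$ is at most $\Xi_{\bar X_i}$, and the second has the analogous bound. Bounding a maximum by the $\ell^4$ norm, we obtain
\[
\E[\Lambda_H;T_H<n]\le2\,\E\max_{k<n}\Xi_k\le Cn^{1/4}
\]
and
\[
\E[\Lambda_H\Delta_H^{\theta-1};T_H<n]\le2\,\E\sup_k(k+1)^{\theta-1}\Xi_k\le C.
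\]
So \eqref{eq:avg} is at most $C(n^{-1/4}+n^{-\theta/2})\le Cn^{-\theta/2}$. This proves the upper bound in \eqref{eq:goal}.

\subsection{The lower bound}

We already know that $N\,\E J_0\ge NP_N>1$, so we may assume that $n$ is large. Apply Lemma~\ref{lem:path} with $\Gamma=\lfloor\eps\sqrt n\rfloor$, where the absolute constant $\eps$ is so small that $i+j<n$ on $\Sev$. Note that $K\Gamma\asymp\sqrt N$.

We first arrange for the rest of the circle to be favorable. On $\Sev$, condition on the steps of $\widetilde W$ in $(s_i,t_j]$, and suppose that this interval lies in $[-N/3,N/3]$. By the last statement of Lemma~\ref{lem:path}, the steps of $W$ in $(t_j,s_i+N]$ are still IID. Their number is between $N/3$ and $N$. By Donsker's theorem, the event
\[
\mathcal T=\Big\{\max_{t_j\le r\le s_i+N}(W_r-W_{t_j})\le K\Gamma/2,\quad W_{s_i+N}-W_{t_j}\le-K\Gamma\Big\}
\]
has conditional probability at least $c$. As $\GG$ is independent of $\Sev$, it follows that $\P(\mathcal T\cap\GG\mid\Sev)\ge c_0$ for large $n$, with $c_0>0$ absolute.

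Work on $\Sev\cap\mathcal T\cap\GG$. For $s_i\le k\le s_{i^*}$, periodicity gives
\[
V_{k+N}-V_{s_i+N}=V_k-V_{s_i}\le b(\bar X_i-X_i)+1\le b\Gamma+1.
\]
Combining this with $\mathcal T$ and \eqref{eq:block}, we get
\begin{equation}\label{eq:end}
V(l,r)\le\omega+3-\Gamma/2\qquad(l\in L_{i^*},\ t_j\le r\le l+N).
\end{equation}

Let $I$ now be the core, and build a random crossing from $I$ as follows. Choose $l_0=r_0$ uniformly in $I$. For $i',j'\ge1$, choose $l_{i'}\in L_{i'}$ and $r_{j'}\in R_{j'}$ uniformly. Join the points $(l_{i'},r_{j'})$, $(i',j')\in\pi$, by straight segments. Finish with a segment that increases $r$ until level $N$ is reached. A given edge can be used by at most two of these segments. So, up to a factor $2$, we may bound $\RR$ one segment at a time.

Consider the segment for a step $(i',j')\to(i'+1,j')$; the other direction is symmetric. It has at most $(\sigma_{i'}+\sigma_{i'+1})\tau_{j'}$ possible edges. Each is used with probability at most $\tau_{j'}^{-1}+K^{-2}$, and satisfies
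\[
\rho(e)\le2e^{\omega+3-X_{i'}-Y_{j'}},\qquad|e|+|I|\le2\Big(\sum_{k\le i'+1}\sigma_k+\sum_{k\le j'}\tau_k\Big).
\]
Here we used \eqref{eq:block}, $b\ge1$, and the nonnegativity of $X+Y$ along $\pi$. By H\"older's inequality, the resulting bound on the contribution to $\RR$ has conditional mean, given $X$ and $Y$, at most
\[
CK^2(1+i'+j')\,e^{-X_{i'}-Y_{j'}}.
\]
By \eqref{eq:end}, the final segment contributes at most $CN^2\sigma_{i^*}^{-1}e^{\omega-\Gamma/2}$. The conditional mean of this bound is at most $CK^2n^2e^{-\Gamma/2}\le CK^2$.

By \eqref{eq:path}, then, on $\Sev\cap\mathcal T\cap\GG$ the quantity $\RR$ is bounded by a variable whose mean given $\Sev$ is at most $CK^2$. Markov's inequality shows that $\P(\RR\le C'K^2\mid\Sev)\ge c_0/2$ for a suitable $C'$. Lemma~\ref{lem:net}(ii), with an arbitrary crossing on the remaining landscapes, gives
\[
\E J_0\ge cK^{-2}\Gamma^{-\theta}\ge cK^{-2}n^{-\theta/2}.
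\]
This is the lower bound in \eqref{eq:goal}, and Theorem~\ref{th:circle} is proved. \qed

\section{Further questions}\label{sec:further}

On the circle we have found the order of the fixation probability, but not a limiting constant.

\begin{problem}
For fixed $\delta$, does $N^{(3-\sqrt5)/4}P_N^\circ(\delta)$ converge?
\end{problem}

Problems 1 and 3 of \cite{FKMP}, on other initial states and other graphs, are not settled here. Theorems~\ref{th:line} and~\ref{th:circle} suggest an answer to the first in the case of one mutant.

\begin{problem}
On the line, start a single mutant at site $d\le N/2$. Is its fixation probability of order $N^{-1}(1+\delta\sqrt N)(1+\delta\sqrt d)^{\varphi-1}$?
\end{problem}

\appendix

\section{Proofs for Section \ref{sec:line}}\label{app:line}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Since $\rho_1=1/\beta_1$, we have $y_n=2\beta_1h_n$, where $2\beta_1\in[\frac12,\frac32]$. Next, $A_{n+1}=\rho_1+e^{\xi_1}A_n'$, where $A_n'$ is a copy of $A_n$ that is independent of $\xi_1$. Therefore $(y_{n+1},h_{n+1})$ has the law of
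\[
\left(\frac{(1+\eta)y_n}{1+y_n-\eta},\ \frac{y_n}{1+y_n-\eta}\right).
\]
Here $\eta$ is independent of $y_n$ and has the law of $2\beta_1-1$: it takes the values $-\delta,0,\delta$ with probabilities $\frac14,\frac12,\frac14$. For fixed $y\in[0,\frac32]$, direct computation gives
\[
y-\E\frac{(1+\eta)y}{1+y-\eta}=\frac{y^2}{1+y}-\frac{\delta^2y(2+y)}{2(1+y)((1+y)^2-\delta^2)},
\]
which yields \eqref{eq:ma}. Since $\E\eta=0$, Taylor expansion in $\eta$ gives
\[
\E\frac{(1+\eta)^2}{(1+y-\eta)^2}=(1+y)^{-2}+O(\delta^2),\qquad\E(1+y-\eta)^{-p}=(1+y)^{-p}+O(\delta^2).
\]
These yield \eqref{eq:mb} and \eqref{eq:mc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
We use Lindeberg's replacement method. The function $f$ is smooth, and $f(v)=|v|/2+|v|/(e^{|v|}-1)$. So $f^{(4)}$ is bounded and integrable. Replace the $\xi_k$, one at a time, by centered Gaussians of variance $a^2/2$. The first three moments agree. When $k$ Gaussians are already in place, the next replacement changes the mean by at most
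\[
Ca^4\sup_x\big|\E f^{(4)}(x+a\sqrt{k/2}\,Z)\big|\le Ca^4\min\big(1,(a\sqrt k)^{-1}\big).
\]
The sum over $0\le k<N$ is $O(\delta^4+\delta^3\sqrt N)$. Finally, $f$ is Lipschitz and $a=2\delta+O(\delta^3)$, so $\E f(a\sqrt{N/2}\,Z)=g(\delta\sqrt N)+O(\delta^3\sqrt N)$.
\end{proof}

\section{Proofs for Section \ref{sec:circle}}\label{app:circle}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
We look for a function of the form
\[
F(D,u,v)=\alpha_D\Big(u+v-\frac{x_D\,uv}{D+1}\Big),\qquad\alpha_1=1.
\]
It is symmetric in $u,v$ and affine in each. Hence it is a martingale provided that $F(D+1,D+1,v+1)=F(D,D+1,v)$ for all $v$, where the right side is defined by the same formula. Comparing coefficients, this holds when
\[
\alpha_{D+1}=\frac{D+x_D}{D+1}\,\alpha_D,\qquad x_{D+1}=\Psi_D(x_D),\qquad\Psi_D(x)=\frac{(D+2)((D+2)x-1)}{(D+1)(D+x)}.
\]
Because $\theta^2-3\theta+1=0$,
\[
\Psi_D(x)-x=\frac1{D+x}\Big((x-\theta)(3-\theta-x)-\frac{1-x}{D+1}\Big).
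\]
Let $I_D=[\theta,\theta+\frac1{2D+2}]$. The last expression is negative at the left end of $I_D$. It is positive at the right end, where $3-\theta-x>1.9$ and $1-x<0.7$. By continuity, $\Psi_D(I_D)\supset I_D\supset I_{D+1}$. Taking preimages and using compactness, we obtain an orbit with $x_D\in I_D$ for every $D\ge1$.

Along this orbit $\alpha_{D+1}/\alpha_D=1+(\theta-1)/(D+1)+O(D^{-2})$, so $\alpha_D\asymp D^{\theta-1}$. Finally, $0<x_D<1$ and $uv\le D(u+v)/2$. Hence $F$ lies between $\frac12\alpha_D(u+v)$ and $\alpha_D(u+v)$.
\end{proof}

\end{document}
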